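\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\complex}{{\mathbb C}}
\newcommand{\quat}{{\mathbb H}}
\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\su}{{\mathfrak{su}}(2)}
\newcommand{\calh}{{\cal H}}
\newcommand{\call}{{\cal L}}
\newcommand{\cali}{{\cal I}}
\newcommand{\calv}{{\cal V}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{{\bf Hyperk\"ahler manifolds which split at infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
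\maketitle

\begin{abstract}
We study to what extent hyperk\"ahler momentum mappings are the only source of
harmonic functions of linear growth. On a complete hyperk\"ahler $4n$-manifold
without parallel vector fields, these functions, modulo constants, form a space
of dimension $k\leq 3n$, and the volume growth has order at most $4n-k/3$.
If the volume growth has order greater than $4n-2$, or if the K\"ahler forms have
primitives of linear growth, or if $k=3n$, we prove that all these functions are
components of a momentum mapping, and that the manifold is a Taub-NUT deformation of
another complete hyperk\"ahler manifold. We also show that the metric is
given by the generalized Gibbons-Hawking ansatz whenever the tangent cone at
infinity is $\reals^{3n}$. Nothing is assumed about the curvature or the topology.
\end{abstract}

\section{Introduction}

Much of what is known about noncompact hyperk\"ahler manifolds starts from a group
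action. This is so for hyperk\"ahler reduction \cite{HKLR}, for Kronheimer's metrics on
coadjoint orbits \cite{Kronheimer}, and for the Gibbons-Hawking ansatz and its
extension to higher dimensions \cite{LR} \cite{PP}. Xu \cite{Xu} proposed to study such
manifolds through their three symplectic forms, which determine the metric. In his picture,
an action of a Lie algebra $\frakg$ has a single momentum mapping, with values in
the space $L(\frakg,\su)$ of linear maps from $\frakg$ to $\su$. The one ingredient of a
hyper-Lie Poisson structure on this space which is not dictated by the Lie bracket is a
symmetric tensor, and this tensor records the lengths of the Killing fields.

The present paper goes in the opposite direction. We start with no symmetry, and ask
when the large scale geometry forces a momentum mapping to exist.

A hyperk\"ahler metric is Ricci-flat, so it splits as soon as it contains a line.
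A weaker condition is that it carry $k$ independent harmonic functions of linear growth.
By a theorem of Cheeger, Colding and Minicozzi \cite{CCM}, every tangent cone at infinity
then splits off $\reals^k$, although the manifold itself need not split.
In the hyperk\"ahler setting there is an evident source of such functions. If an abelian Lie algebra
$\fraka$ acts by bounded tri-Hamiltonian vector fields, the components of the
momentum mapping are harmonic and Lipschitz, and $L(\fraka,\su)$ appears as a
Euclidean factor at infinity. This is what happens for a Taub-NUT deformation \cite{Bielawski}.
We are thus led to the following question.

\begin{quote}
{\bf Problem: } Suppose that a complete hyperk\"ahler manifold splits at infinity but has no parallel
vector field. Is the splitting given by a momentum mapping? Is the manifold a Taub-NUT deformation?
\end{quote}

The closest earlier work is that of Minerbe \cite{Minerbe}. He considered a four-manifold with cubic
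curvature decay which is asymptotic to a circle fibration over $\reals^3$. He extended the
fibration harmonically, obtained a Killing field from it, and so identified the metric as flat or multi-Taub-NUT.
In higher dimensions, the classification theorems of Bielawski \cite{Bielawski} and of Dancer and Swann
\cite{DS} take the torus action as given. One difficulty in higher dimensions is that the
curvature of the natural examples does not decay in all directions, so that there is no smooth fibration at
infinity to work with. We shall use neither curvature decay nor an asymptotic model.

Let $V(R)$ be the volume of the ball of radius $R$ about a fixed point, and let
$\nu=\limsup_{R\to\infty}\log V(R)/\log R$ be the order of volume growth. Our results can be summarized as follows.

\begin{quote}
{\bf Main Theorem: } {\em Let $M$ be a complete hyperk\"ahler manifold of dimension $4n$ without nonzero parallel
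vector fields. Let $k$ be the dimension of the space of harmonic functions of linear growth, modulo
constants.
\begin{enumerate}
\item $k\leq 3n$ and $k\leq 3(4n-\nu)$.
\item Assume that (a) $\nu>4n-2$, or that (b) each of the three K\"ahler forms has a primitive of linear growth,
or that (c) $k=3n$. Then $k=3\ell$, and the harmonic functions of linear growth are the components of the
momentum mapping of an $\ell$-dimensional abelian algebra of bounded Killing fields. Moreover, $M$ is a
Taub-NUT deformation of order $\ell$ of a complete hyperk\"ahler manifold.
\item If $M$ is irreducible and $\liminf V(R)/R^{2n}<\infty$, then $k=0$.
\end{enumerate}}
\end{quote}

The inequalities in Part 1 are sharp, as one sees from products of $\ell$ Taub-NUT spaces and $n-\ell$
Eguchi-Hanson spaces. They, and the construction of Killing fields in cases (a) and (c), remain valid for functions of
almost linear growth. This gives statements about tangent cones alone. For instance, if the tangent cone at
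infinity is unique and contains a line, and if $\nu>4n-2$, then its Euclidean factor is exactly $\reals^3$ and $M$ has a
tri-Hamiltonian Killing field. If the tangent cone is $\reals^{3n}$, then $M$ is toric.
These are hyperk\"ahler phenomena: on $\complex^3$ there are complete non-flat Calabi-Yau metrics of maximal volume growth whose tangent cone at
infinity splits off $\complex$ \cite{YangLi} \cite{Sz}.

We do not settle the Problem in full. It remains open for intermediate volume growth, roughly $2n<\nu\leq 4n-2$,
when neither (b) nor (c) holds.

To explain the method, consider the space $\calh$ of bounded harmonic vector fields. It is a quaternionic vector space,
and the gradients form a real subspace $\call$. A field $X\in\calh$ is tri-Hamiltonian exactly when
$I_1X$, $I_2X$, $I_3X$ lie in $\call$, so everything depends on the position of $\call$ in $\calh$.
Now a field which is not a gradient has a nonzero integral along some loop. We let this loop evolve by the heat equation.
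It stays divergence free, and it becomes almost parallel. In this way it points out a direction which is collapsed at infinity, and it
takes the place of the fibre of an asymptotic circle fibration. We show that each such direction costs one dimension of volume
growth, and that under (b) these directions are isotropic for the three symplectic forms.

The second tool is the vanishing of the sum of the sectional curvatures between a vector and a quaternionic line.
This identity is well known, and plays a role for example in \cite{DinewSroka}. It allows us to borrow three ideas from
K\"ahler manifolds of nonnegative bisectional curvature: the heat deformation of plurisubharmonic functions
of Ni and Tam \cite{NiTam}, the three circle theorem of Liu \cite{Liu}, and the lower bound for volume by
Monge-Amp\`ere mass of Chen and Zhu \cite{ChenZhu}. The use of complex structures to count harmonic functions of linear growth goes
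back to Li \cite{Li95}. Condition (b) is the one introduced by Hitchin \cite{Hitchin} in the study of $L^2$ harmonic forms, here imposed on all three forms.

Section 2 contains the linear algebra of $\call\subset\calh$ and the curvature identity. Section 3 is
devoted to the heat flow of loops. In Section 4 we prove that a Taub-NUT deformation can be undone without losing
completeness. Section 5 treats small volume growth and the case $k=3n$, and ends with the consequences for tangent cones.

\section{Harmonic functions and momentum mappings}

In this section we fix the notation and reduce the existence of Killing fields to a count of dimensions.

Let $(M,g,I_1,I_2,I_3)$ be a connected complete hyperk\"ahler manifold of dimension $4n$. We put $I_0=1$ and
$\omega_i=g(I_i\,\cdot,\cdot)$. Unless the contrary is stated, {\em $M$ has no nonzero parallel vector field}.
For simply connected $M$ this only amounts to removing the flat de Rham factor.
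Fix $p\in M$, and let $r$ be the distance from $p$ and $B_R=\{r<R\}$.
We write $\Delta={\rm tr}\,\nabla^2$ on all tensor fields, and $P_t=e^{t\Delta}$.
A tensor field $X$ is {\em harmonic} if $\Delta X=0$. Since $M$ is Ricci-flat, Killing fields and gradients of harmonic functions are harmonic,
and $P_t$ commutes with the divergence of compactly supported vector fields. By Kato's inequality, $|P_tX|\leq P_t|X|$.

We shall use the following standard facts on Ricci-flat manifolds; see \cite{LiBook} \cite{LiYau} \cite{BGL} \cite{Ni}.

\begin{enumerate}
\item[(A)] Nonnegative subsolutions of the Laplace and heat equations satisfy the mean value inequality. Hence a harmonic
tensor field vanishes if its mean square over $B_R$ tends to $0$ as $R\to\infty$. If $X$ is harmonic, the mean of $|\nabla X|^2$ over $B_R$ is at most
$CR^{-2}\sup_{B_{2R}}|X|^2$.

\item[(B)] The heat kernel $w_t$ with pole at $p$ is a probability density, and
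$$C^{-1}e^{-r^2/3t}\leq V(\sqrt t)\,w_t\leq Ce^{-r^2/5t}.$$
The variance of a function $\phi$ with respect to $w_t$ is at most $2t\int|\nabla\phi|^2w_t$.

\item[(C)] Let $f_t=\log w_t$ and $\cali(t)=\int|\nabla f_t|^2w_t=-\int(\Delta f_t)\,w_t$. Then
$$\cali\leq\frac{2n}{t},\qquad \cali'=-2\int|\nabla^2f_t|^2w_t,\qquad
\int_1^T\cali\,dt=\log V(\sqrt T)+O(1).$$
\end{enumerate}
Integrations by parts against $w_t$ are justified by (B) and by cut-off functions $\phi$, equal to $1$ on $B_R$ and supported in $B_{2R}$, with
$R|\nabla\phi|+R^2|\Delta\phi|\leq C$.

A vector field is called {\em slow} if $|X|=O(r^\eps)$ as $r\to\infty$, for every $\eps>0$. We treat two cases at the same time.
In the {\em bounded case}, $\calh$ is the space of bounded harmonic vector fields. In the {\em slow case}, it is the space of slow ones.
In both cases $\calh$ is a quaternionic vector space, since the $I_i$ are parallel. Let $\call\subset\calh$ be the subspace of gradients.
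If $\nabla x\in\call$, then $\Delta x$ is a constant, which is zero by (A). Together with the gradient estimate of Cheng and Yau, this
identifies $\call$ with the space of harmonic functions of linear growth (respectively, of growth $O(r^{1+\eps})$ for all $\eps>0$) modulo constants.
We set
$$k=\dim_\reals\call,\qquad m=\dim_\quat\calh,\qquad \rho=\dim_\reals\calh/\call=4m-k.$$

\begin{lem}
\label{lem:frame}
Let $S_1,\dots,S_N$ be vector fields which are orthonormal in $L^2(w_t)$, and put
$\eps^2=t\sum_a\int|\nabla S_a|^2w_t$. Then
$$\int(|S_a|-1)^2w_t\leq4\eps^2,\qquad \int|\la S_a,S_b\ra-\delta_{ab}|\,w_t\leq4\eps.$$
\end{lem}
\pf Let $S$ be one of the fields $S_a$ or $(S_a\pm S_b)/\sqrt2$, and let $c=\int|S|w_t\leq1$. By (B) and Kato's inequality,
$1-c^2\leq2\eps^2$. Hence $\int(|S|-1)^2w_t=2(1-c)\leq4\eps^2$, and so $\int||S|^2-1|\,w_t\leq4\eps$.
The second inequality follows by polarization. \qed

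\begin{pro}
\label{pro:dim}
We have $m\leq n$, and the evaluation map $\calh\to T_qM$ is injective for some $q\in M$.
\end{pro}
\pf Let $G_t$ be the $L^2(w_t)$ inner product on a finite dimensional subspace of $\calh$. Since $\Delta|X|^2=2|\nabla X|^2$, we have
$$t\frac{d}{dt}\log\det G_t=2t\sum_a\int|\nabla X_a|^2w_t$$
for a $G_t$-orthonormal basis $X_a$. By (B), $\det G_t=O(t^\eps)$ for every $\eps>0$. So the right hand side takes arbitrarily
small values. By Lemma \ref{lem:frame}, the $X_a$ are then linearly independent at some point. \qed

A vector field $K$ is {\em tri-Hamiltonian} if $\iota_K\omega_i=d\mu_i$, that is, $I_iK=\nabla\mu_i$, for some functions
$\mu_1,\mu_2,\mu_3$. Such a field preserves the three symplectic forms. Since these determine the metric \cite{Xu}, it is a Killing field.
Thus
$$\fraka=I_1\call\cap I_2\call\cap I_3\call$$
is the space of all bounded (respectively, slow) tri-Hamiltonian vector fields. The functions $\mu_i$ assemble to a momentum mapping
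$\mu:M\to L(\fraka,\su)$.

\begin{pro}
\label{pro:algebra}
\begin{enumerate}
\item $\fraka$ is abelian, and $\omega_i(K,K')$ is constant for $K,K'\in\fraka$.
\item $k-2\rho\leq\dim\fraka\leq m\leq\rho$. In particular $k\leq3m$.
\item If $m=\rho$, then $\dim\fraka=m$ and
\begin{equation}
\label{eq:split}
\calh=\fraka\oplus\call,\qquad \call=I_1\fraka\oplus I_2\fraka\oplus I_3\fraka .
\end{equation}
\end{enumerate}
\end{pro}
\pf The bracket $[K,K']$ is a Killing field, hence harmonic. Its mean square over $B_R$ tends to $0$ by (A), so it vanishes. Since
$d(\omega_i(K,K'))=\pm\iota_{[K,K']}\omega_i$, this proves Part 1.

A gradient Killing field is parallel, so $\fraka\cap\call=0$ and $\dim\fraka\leq\rho$. On the other hand, $\fraka$ is an intersection of three
subspaces of codimension $\rho$. Hence $\dim\fraka\geq4m-3\rho=k-2\rho$, and therefore $m\leq\rho$.
If $K_0+I_1K_1+I_2K_2+I_3K_3=0$ with $K_a\in\fraka$, then multiplication by $I_a$ shows that $K_a\in\call$, so that $K_a=0$. Thus the sum
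$\fraka+I_1\fraka+I_2\fraka+I_3\fraka$ is direct, and $\dim\fraka\leq m$. If $m=\rho$, all these inequalities are equalities,
which gives (\ref{eq:split}). \qed

Equation (\ref{eq:split}) says that every function in $\call$ is, up to a constant, a component of $\mu$.

\begin{defi}
The algebra $\fraka$ is isotropic if $\omega_1,\omega_2,\omega_3$ vanish on it, or equivalently if $\mu$ is $\fraka$-invariant.
\end{defi}

We now turn to the curvature. For a symmetric $2$-tensor $B$, define a symmetric $2$-tensor $[B]$ by
$$[B](\xi,\xi)=\sum_{a=0}^3B(I_a\xi,I_a\xi).$$
A function $u$ is {\em quaternionic plurisubharmonic} if $[\nabla^2u]\geq0$.

\begin{lem}
\label{lem:curv}
For all tangent vectors $\xi,\eta$, we have $\sum_{a=0}^3\la R(\eta,I_a\xi)I_a\xi,\eta\ra=0$. Consequently
$\Delta[\nabla^2u]=[\nabla^2\Delta u]$ for every function $u$.
\end{lem}
\pf By the K\"ahler identities for $I_1$, the terms with $a=0,1$ add up to $\la R(\eta,I_1\eta)I_1\xi,\xi\ra$. The other two terms add up to the same
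expression with $I_2\xi$ in place of $\xi$. This has the opposite sign, since $I_2$ commutes with the curvature and anticommutes with $I_1$.

On a Ricci-flat manifold, $(\Delta\nabla^2u-\nabla^2\Delta u)(\xi,\xi)$ is a constant multiple of
$\sum_j\beta_j\la R(e_j,\xi)\xi,e_j\ra$, where $\nabla^2u=\sum_j\beta_j\,e_j\otimes e_j$. By the first assertion, this tensor is
annihilated by $[\,\cdot\,]$. \qed

\begin{pro}
\label{pro:psh}
If $\nabla x\in\call$, then
$$[\nabla^2x]=0,\qquad [\nabla^2|\nabla x|^2]=2\,[(\nabla^2x)^2]\geq0.$$
\end{pro}
\pf By Lemma \ref{lem:curv} the tensor $[\nabla^2x]$ is harmonic, so it vanishes by (A). Next,
$$\tfrac12\nabla^2|\nabla x|^2(\xi,\xi)=|\nabla_\xi\nabla x|^2+(\nabla_{\nabla x}\nabla^2x)(\xi,\xi)+\la R(\xi,\nabla x)\nabla x,\xi\ra .$$
When we sum over the four vectors $I_a\xi$, the last two terms disappear. \qed

\section{The heat flow of loops}

The aim of this section is to control the quotient $\calh/\call$. We do so from the dual side.

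By a {\em loop} we mean a smooth divergence free vector field $Z$ with compact support. By de Rham's theorem, a vector field $X$ is
a gradient if and only if $\int\la Z,X\ra=0$ for all loops $Z$. Since $\calh$ is finite dimensional, every linear functional on
$\calh/\call$ is represented by a loop. Given a loop $Z$, put for $t\geq1$
$$Z_t=P_{t-1}Z,\qquad S_t=Z_t/w_t,\qquad Q_t(Z)=\int|S_t|^2w_t .$$
From $|Z|\leq Cw_1$ we get $|S_t|\leq C$ for all $t$. Since $\dv Z_t=0$,
\begin{equation}
\label{eq:div}
\la S_t,\nabla f_t\ra=-\dv S_t .
\end{equation}
A direct computation gives $(\partial_t-\Delta)(|S_t|^2w_t)=-2|\nabla S_t|^2w_t$, whence
\begin{equation}
\label{eq:Q}
\frac{d}{dt}Q_t(Z)=-2\int|\nabla S_t|^2w_t .
\end{equation}
Finally, for $X\in\calh$ the integral $\int\la Z_t,X\ra$ does not depend on $t$:
\begin{equation}
\label{eq:pair}
\int\la S_t,X\ra w_t=\int\la Z,X\ra .
\end{equation}

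\begin{thm}
\label{thm:volume}
We have $\nu\leq4n-\rho$. In the bounded case, moreover,
$$\limsup_{t\to\infty}2t\,\cali(t)\leq4n-\rho .$$
\end{thm}
\pf If $\rho=0$, this follows from (C). Otherwise choose loops $Z^1,\dots,Z^\rho$ and fields $X_1,\dots,X_\rho\in\calh$ with
$\int\la Z^a,X_b\ra=\delta_{ab}$. We regard $Q_t$ as a quadratic form on the span of the $Z^a$. By (\ref{eq:pair}) and the Cauchy-Schwarz inequality,
$Q_t\geq c_\delta t^{-\delta}$ for every $\delta>0$. In the bounded case $Q_t\geq c>0$.

For a given $t$, let $S^1,\dots,S^\rho$ be the fields $S_t$ attached to a $Q_t$-orthonormal basis. By (\ref{eq:Q}),
$$\eps(t)^2:=t\sum_a\int|\nabla S^a|^2w_t=-\frac t2\,\frac d{dt}\log\det Q_t$$
for almost every $t$. Therefore
\begin{equation}
\label{eq:eps}
\int_1^T\eps(t)^2\,\frac{dt}t=o(\log T),
\end{equation}
and in the bounded case this integral stays bounded as $T\to\infty$.

Truncate these fields by setting $Y_a=S^a\min(1,2/|S^a|)$. Then $|Y_a|\leq2$ and $|\nabla Y_a|\leq|\nabla S^a|$. By (\ref{eq:div}), also
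$|\la Y_a,\nabla f_t\ra|\leq C|\nabla S^a|$. Integration by parts gives, for $Y=Y_a$,
$$\int\nabla^2f_t(Y,Y)\,w_t=-\int\Big(\la\nabla_YY,\nabla f_t\ra+\la Y,\nabla f_t\ra\big(\dv Y+\la Y,\nabla f_t\ra\big)\Big)w_t .$$
With (C), we conclude that
\begin{equation}
\label{eq:vertical}
\Big|\int\nabla^2f_t(Y_a,Y_a)\,w_t\Big|\leq C\int|\nabla S^a|\,|\nabla f_t|\,w_t\leq\frac{C\eps}t .
\end{equation}
Let $A=\sum_aY_a\otimes Y_a$ and $N=4n-\rho$. At each point,
$$|g-A|^2=N+\sum_{a,b}(\la Y_a,Y_b\ra-\delta_{ab})^2 .$$
By Lemma \ref{lem:frame}, $Y_a$ is within $2\eps$ of $S^a$ in $L^2(w_t)$. The same lemma and the bound $|Y_a|\leq2$ then give
$\int|g-A|^2w_t\leq N+C\eps$.

Now put $J(t)=2t\,\cali(t)$, so that $0\leq J\leq4n$. By (\ref{eq:vertical}),
\begin{eqnarray*}
J&=&-2t\int(\Delta f_t)w_t\ \leq\ -2t\int\la\nabla^2f_t,g-A\ra w_t+C\eps\\
&\leq&2t^2\int|\nabla^2f_t|^2w_t+\frac N2+C\eps .
\end{eqnarray*}
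On the other hand, $tJ'=J-4t^2\int|\nabla^2f_t|^2w_t$ by (C). Hence
\begin{equation}
\label{eq:ode}
tJ'\leq N-J+C\eps .
\end{equation}
Integrate against $dt/t$ and use (\ref{eq:eps}). We obtain $\int_1^TJ\,dt/t\leq N\log T+o(\log T)$. By (C), the left hand side is
$2\log V(\sqrt T)+O(1)$, so $\nu\leq N$. In the bounded case, $\eps$ is square integrable as a function of $\log t$, and
(\ref{eq:ode}) yields $\limsup J\leq N$. \qed

Together with Section 2, this gives the first part of the Main Theorem and a supply of Killing fields.

\begin{cor}
\label{cor:count}
In both the bounded and the slow case,
$$k\leq3n,\qquad k\leq3(4n-\nu),\qquad \dim\fraka\geq k-2(4n-\nu).$$
If $\nu>4n-2$, or if $k=3n$, then (\ref{eq:split}) holds. If $\nu>4n-2$, then moreover $\dim\fraka\leq1$, so that $\fraka$ is isotropic.
\end{cor}
\pf The inequalities follow from $k\leq3m$, $m\leq n$, $m\leq\rho\leq4n-\nu$ and $\dim\fraka\geq k-2\rho$.
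If $\nu>4n-2$, then $m\leq\rho\leq1$. As $m=0$ implies $\rho=0$, we get $m=\rho$. If $k=3n$, then $m=n$ and $\rho=4n-k=n$.
In both situations Proposition \ref{pro:algebra} applies. \qed

For the rest of the section we are in the bounded case. If $X\in\calh$, then $|X|^2$ is a bounded subharmonic function. So $P_t|X|^2$ increases to a
bounded harmonic function, which is a constant. Thus
$$(X,Y)=\lim_{t\to\infty}\int\la X,Y\ra w_t$$
is an inner product on $\calh$, invariant under the $I_i$, and $\sup|X|^2=(X,X)$. Let $\call^\perp$ be the orthogonal complement of $\call$.
We first identify the limit of an evolving loop.

\begin{lem}
\label{lem:limit}
Let $X\in\call^\perp$, and let $Z$ be a loop such that $\int\la Z,Y\ra=(X,Y)$ for all $Y\in\calh$. Then
$\int|S_t-X|^2w_t\to0$ as $t\to\infty$.
\end{lem}
\pf Let $Q$ be the limit of the decreasing function $Q_t(Z)$. By (\ref{eq:pair}), the integral in question tends to $Q-(X,X)$. So it
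suffices to prove that $Q\leq(X,X)$.

The fields $P_{t+\tau}S_t$, $\tau\geq-t$, are uniformly bounded solutions of the heat equation in $\tau$. Along a sequence $t\to\infty$
they converge locally smoothly to a bounded solution $Y(\tau)$, defined for all $\tau\in\reals$. This solution is independent of $\tau$, by the
argument of \cite{LinZhang}. Namely, two applications of the Caccioppoli inequality show that the mean of $|\partial_\tau Y|^2$ over a
parabolic cylinder of radius $R$ is $O(R^{-4})$. Since $|\partial_\tau Y|^2$ is a subsolution, it vanishes by the mean value inequality.
Hence $Y\in\calh$, and
$$Q=\lim\int\la Z,P_{t-1}S_t\ra=\int\la Z,Y\ra=(X,Y).$$
For every $s$ we have
$$\int|Y|^2w_s=\lim\int|P_{t-s}S_t|^2w_s\leq\lim\int P_{t-s}(|S_t|^2)\,w_s=Q .$$
So $(Y,Y)\leq Q$, and the Cauchy-Schwarz inequality gives $Q\leq(X,X)$. \qed

The next theorem only requires condition (b) of the Introduction to hold asymptotically.

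\begin{thm}
\label{thm:exact}
Suppose that $\omega_i=d\lambda_i+\beta_i$ for $i=1,2,3$, where $|\lambda_i|\leq C(1+r)$ and the mean of $|\beta_i|$ over $B_R$ tends to $0$.
Then, in the bounded case, $\fraka=\call^\perp$ is isotropic and (\ref{eq:split}) holds.
\end{thm}
\pf Let $X,X'\in\call^\perp$, and let $S_t,S_t'$ be attached to them as in Lemma \ref{lem:limit}. Then
$$(I_iX,X')=\lim_{t\to\infty}\int\omega_i(S_t,S_t')\,w_t .$$
The fields $S_t,S'_t$ are uniformly bounded, and $\int|\beta_i|w_t\to0$ by (B) and volume comparison. So we may replace $\omega_i$ by $d\lambda_i$.
In the formula
$$d\lambda_i(S_t,S_t')=S_t\big(\lambda_i(S_t')\big)-S_t'\big(\lambda_i(S_t)\big)-\lambda_i([S_t,S_t']),$$
the first two terms integrate to zero against $w_t$, because $w_tS_t$ and $w_tS_t'$ are divergence free. Since $\int|\lambda_i|^2w_t\leq Ct$, we obtain
$$\Big|\int d\lambda_i(S_t,S_t')\,w_t\Big|^2\leq Ct\int\big(|\nabla S_t|^2+|\nabla S_t'|^2\big)w_t .$$
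By (\ref{eq:Q}), the last integral is an integrable function of $t\in[1,\infty)$. Hence the right hand side tends to $0$ along a sequence $t\to\infty$,
and $(I_iX,X')=0$.

This means that $I_i\call^\perp\subset\call$, that is, $\call^\perp\subset\fraka$. Since $\dim\call^\perp=\rho$, Proposition \ref{pro:algebra} shows that
$\fraka=\call^\perp$ and $m=\rho$. The constants $\omega_i(X,X')$ are equal to $(I_iX,X')$, so they vanish. \qed

\noindent{\bf Remark.}\ \ The hypothesis holds whenever $SU(2)$ acts isometrically, permuting the complex structures, with Killing fields
of linear growth. The monopole moduli spaces are examples \cite{Hitchin}.

\section{Taub-NUT deformations}

We now show that bounded Killing fields always come from a Taub-NUT deformation. The deformation is most easily described through the three
symplectic forms.

Let $K_1,\dots,K_\ell$ be tri-Hamiltonian vector fields on any hyperk\"ahler manifold, with momentum mappings $\mu^a_i$, such that
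$\omega_i(K_a,K_b)=0$. Let $G=(\la K_a,K_b\ra)$ be their Gram matrix. For $s\in\reals$ consider the closed forms
\begin{equation}
\label{eq:TN}
\omega_1^s=\omega_1+s\sum_ad\mu_2^a\wedge d\mu_3^a,
\end{equation}
together with $\omega_2^s$ and $\omega_3^s$, defined by cyclic permutation. This is a special case of the elementary deformations studied by Swann \cite{Swann}.

\begin{lem}
\label{lem:TN}
If $1+sG>0$ everywhere, the forms $\omega_i^s$ define a hyperk\"ahler metric $g^s$. The $K_a$ are tri-Hamiltonian for $g^s$, with the same momentum mappings
and with Gram matrix $G(1+sG)^{-1}$.
\end{lem}
\pf At a given point, we may make an orthogonal change of the $K_a$ so that $G$ is diagonal, with entries $\gamma_a$. This does not affect (\ref{eq:TN}).
The quaternionic lines $\quat K_a$ are then mutually orthogonal. If $\gamma_a\neq0$, let $e^0,\dots,e^3$ be the orthonormal coframe of $\quat K_a$
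dual to the unit vectors in the directions $I_0K_a,\dots,I_3K_a$. On this line,
$$\omega_1^s=e^0\wedge e^1+(1+s\gamma_a)\,e^2\wedge e^3,$$
and cyclically. These are the standard forms of the metric
\begin{equation}
\label{eq:gs}
g^s=(1+s\gamma_a)^{-1}(e^0)^2+(1+s\gamma_a)\big((e^1)^2+(e^2)^2+(e^3)^2\big).
\end{equation}
On the orthogonal complement of these lines nothing changes. So the $\omega_i^s$ are the fundamental forms of an almost hyperhermitian structure.
They are closed, hence this structure is hyperk\"ahler; see \cite[Section 2]{Xu}. The other assertions follow from $\iota_{K_a}d\mu_i^b=0$ and (\ref{eq:gs}). \qed

The metric $g^1$ is called a {\em Taub-NUT deformation of order $\ell$} of $g$. It is the hyperk\"ahler quotient of $M\times\quat^\ell$ by $\reals^\ell$, acting
through the $K_a$ on $M$ and by real translations on $\quat^\ell$; compare \cite{Bielawski}. Indeed, the graph of $-\mu$ in $M\times({\rm Im}\,\quat)^\ell$ is a global slice
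in the zero level, and the K\"ahler forms restrict to (\ref{eq:TN}) on it. In particular $g^1$ is complete if $g$ is. Its Gram matrix $G(1+G)^{-1}$ is bounded, so the
$\mu^a_i$ are harmonic functions of linear growth for $g^1$.

To invert the construction we have to take $s=-1$. By (\ref{eq:gs}) this shortens the metric in three directions of each line, and the question is whether
completeness survives. The following estimate is just strong enough.

\begin{lem}
\label{lem:three}
Let $v>0$ be a smooth function on $M$ with $[\nabla^2v]\leq0$, and let $c=\min_{r\leq1}v$. Then $v\geq c\,r^{-2}$ on $\{r\geq1\}$.
\end{lem}
\pf Fix $\alpha>2$ and $R>1$. The function $v-c(r^{-\alpha}-R^{-\alpha})$ is nonnegative where $r=1$ or $r=R$. Suppose that it has a negative minimum on
$\{1\leq r\leq R\}$, at a point $q$. Let $\gamma$ be a minimal geodesic from $p$ to $q$, with unit tangent $\xi$ at $q$. For small $\delta>0$, the function
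$\tilde r=\delta+d(\gamma(\delta),\cdot)$ is smooth near $q$, and $\tilde r\geq r$ with equality at $q$. So $v-c\,\tilde r^{-\alpha}$ has a local minimum at $q$.

Apply the second variation formula to the three fields $\frac{\tau-\delta}{r(q)-\delta}\,I_i\dot\gamma(\tau)$. The curvature terms cancel by Lemma \ref{lem:curv}, and we get
$[\nabla^2\tilde r](\xi,\xi)\leq3/(r-\delta)$ at $q$. Hence
$$[\nabla^2\tilde r^{-\alpha}](\xi,\xi)\geq\alpha r^{-\alpha-2}\Big(\alpha+1-\frac{3r}{r-\delta}\Big)>0$$
if $\delta$ is small. Then $[\nabla^2(v-c\,\tilde r^{-\alpha})](\xi,\xi)<0$, which is impossible at a local minimum. Thus $v\geq c(r^{-\alpha}-R^{-\alpha})$.
Now let $R\to\infty$ and $\alpha\to2$. \qed

\begin{thm}
\label{thm:undo}
Let $\fraka'$ be an $\ell$-dimensional space of bounded tri-Hamiltonian vector fields on $M$, on which $\omega_1,\omega_2,\omega_3$ vanish. Then $g$ is a Taub-NUT deformation of order $\ell$ of a complete
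hyperk\"ahler metric, for which every nonzero element of $\fraka'$ is unbounded.
\end{thm}
\pf Choose a basis $K_1,\dots,K_\ell$ of $\fraka'$ which is orthonormal for $(\cdot,\cdot)$. For a unit vector $z\in\reals^\ell$, let $K=\sum z_aK_a$ and
$$v_z=1-|K|^2=\la(1-G)z,z\ra .$$
Then $v_z\geq0$ and $\inf v_z=0$. Since $K$ is not parallel, the strong maximum principle gives $v_z>0$. Thus $G<1$ everywhere, and Lemma \ref{lem:TN} defines a hyperk\"ahler
metric $g_0$, corresponding to $s=-1$. By (\ref{eq:TN}), $g$ is the Taub-NUT deformation of $g_0$.

We have $|K|^2=|\nabla\mu_1|^2$, where $\mu_1=\sum z_a\mu_1^a$. So $[\nabla^2v_z]\leq0$ by Proposition \ref{pro:psh}. Lemma \ref{lem:three} and the compactness of the unit sphere
give $1-G\geq c(1+r)^{-2}$ for some $c>0$. By (\ref{eq:gs}),
$$g_0\geq c\,(1+r)^{-2}g .$$
Every curve which leaves all compact sets therefore has infinite $g_0$-length, and $g_0$ is complete. Finally,
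$$g_0(K,K)=\la(1-G)^{-1}z,z\ra-1\geq v_z^{-1}-1,$$
which is unbounded. \qed

Corollary \ref{cor:count}, Theorem \ref{thm:exact} and Theorem \ref{thm:undo} prove the second part of the Main Theorem under assumptions (a) and (b).

\section{Small volume growth and the case $k=3n$}

When $k=3n$, Corollary \ref{cor:count} gives $n$ commuting Killing fields. It remains to show that they are isotropic. We shall deduce this, and the third part
of the Main Theorem, from a Liouville theorem for bounded quaternionic plurisubharmonic functions. We begin by producing such functions.

\begin{lem}
\label{lem:strict}
Let $x_1,\dots,x_N$ be harmonic functions of linear growth. There is a smooth bounded function $u$ such that $[\nabla^2u]\geq0$, and the kernel of $[\nabla^2u]$ is a parallel
quaternionic subbundle of $TM$ orthogonal to all the $\nabla x_j$. It is invariant under every isometry which preserves the $dx_j$.
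\end{lem}
\pf Let $u_0=\sum_j|\nabla x_j|^2$, $u_t=P_tu_0$ and $A_t=[\nabla^2u_t]$. By Lemma \ref{lem:curv}, $A_t$ solves the heat equation. By Proposition \ref{pro:psh},
$A_0=2\sum_j[(\nabla^2x_j)^2]\geq0$.

The function $u_t$ is bounded, and $\int_{B_R}|\nabla u_0|^2$ grows at most polynomially by (A). The identities
$$(\partial_t-\Delta)u_t^2=-2|\nabla u_t|^2,\qquad(\partial_t-\Delta)|\nabla u_t|^2=-2|\nabla^2u_t|^2,$$
integrated against cut-off functions, show that $\int_0^1\int_{B_R}|A_t|^2$ also grows at most polynomially. The distance from $A_t$ to the cone of nonnegative tensors
is a subsolution of the heat equation which vanishes at $t=0$. By the integral maximum principle of Karp and Li, as used in \cite{NiTam}, it is zero. So $A_t\geq0$.

By the strong maximum principle \cite[Lemma 8.2]{Hamilton}, for all small $t>0$ the kernel of $A_t$ is a parallel subbundle $E$, independent of $t$. It is quaternionic, and
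by continuity it lies in the kernel of $A_0$. Thus $\nabla^2x_j(E,\cdot)=0$. It follows that the $E$-component of $\nabla x_j$ is a parallel vector field, hence zero.
We take $u=u_t$ for a small $t>0$. \qed

We recall the calculus of Alesker and Verbitsky \cite{AV}. Types of forms refer to $I_1$, and $\Omega=\omega_2+\sqrt{-1}\,\omega_3$. On $(*,0)$-forms there are two anticommuting
differentials, $\partial$ and $\partial_J=I_2^{-1}\bar\partial I_2$. Symmetric tensors invariant under the $I_i$ correspond to the $(2,0)$-forms which are real in the quaternionic sense,
and nonnegative tensors correspond to positive forms. Up to positive constants, $g$, $[\nabla^2u]$ and $[du\otimes du]$ correspond to $\Omega$, $\partial\partial_Ju$ and
$\partial u\wedge\partial_Ju$. We integrate a $(2n,0)$-form by multiplying it with $\bar\Omega^n$, and Stokes' formula holds for both differentials.
A product of $n$ positive $(2,0)$-forms is a nonnegative multiple of $\Omega^n$.
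If $\Theta$ is a product of $n-1$ of them, then $\partial\phi\wedge\partial_J\psi\wedge\Theta$ is a nonnegative Hermitian form in $\partial\phi$ and $\partial\psi$, for real $\phi,\psi$.
We call a form {\em closed} if it is annihilated by both $\partial$ and $\partial_J$.

The following lemma is of Chern-Levine-Nirenberg type, and holds on any hyperk\"ahler manifold.

\begin{lem}
\label{lem:CLN}
Let $1\leq q\leq n$. Let $T$ be a closed form which is a nonnegative function times a product of $n-q$ positive $(2,0)$-forms, and let $\sigma$ be a closed positive $(2,0)$-form.
Let $\tau\geq0$ be a locally Lipschitz function, proper on the support of $T$, with $\partial\tau\wedge\partial_J\tau\leq C\sigma$. Suppose that
$$\liminf_{R\to\infty}R^{-2q}\int_{\{\tau\leq R\}}\sigma^q\wedge T<\infty .$$
If there is a smooth bounded function $u$ with $[\nabla^2u]>0$, then $T=0$.
\end{lem}
\pf Let $y=e^u$ and $h=\partial\partial_Jy$. Then $h$ is strictly positive, and $\partial y\wedge\partial_Jy\leq Ch$. Put
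$$m_j(R)=\int_{\{\tau\leq R\}}h^j\wedge\sigma^{q-j}\wedge T .$$
Let $\phi$ be a function of $\tau$, equal to $1$ for $\tau\leq R$ and to $0$ for $\tau\geq2R$, with derivative at most $1/R$ in absolute value. For $1\leq j\leq q$, the form
$\Theta=h^{j-1}\wedge\sigma^{q-j}\wedge T$ is closed. Stokes' formula and the Cauchy-Schwarz inequality give
\begin{eqnarray}
\int\phi^2h\wedge\Theta&=&-2\int\phi\,\partial\phi\wedge\partial_Jy\wedge\Theta\nonumber\\
&\leq&C\big(R^{-2}m_{j-1}(2R)\big)^{1/2}\Big(\int_{\{\tau\geq R\}}\phi^2h\wedge\Theta\Big)^{1/2}.\label{eq:CLN}
\end{eqnarray}
In particular $m_j(R)\leq CR^{-2}m_{j-1}(2R)$. By the hypothesis, there is a sequence $R\to\infty$ along which $R^{-2}m_{q-1}(2R)$ is bounded. Therefore
$\int h^q\wedge T$ is finite. So for $j=q$ the last factor in (\ref{eq:CLN}) tends to $0$, and $\int h^q\wedge T=0$. Since $h$ is strictly positive, $T=0$. \qed

\begin{thm}
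\label{thm:small}
Suppose that the holonomy representation of $M$ is irreducible and that $M$ carries a nonconstant harmonic function of linear growth. Then $V(R)/R^{2n}\to\infty$.
\end{thm}
\pf By irreducibility, the function $u$ of Lemma \ref{lem:strict} has $[\nabla^2u]>0$. If the conclusion failed, Lemma \ref{lem:CLN} with $q=n$, $T=1$, $\sigma=\Omega$ and $\tau=r$
would give a contradiction. \qed

We come to the case $k=3n$. Here we shall apply Lemma \ref{lem:CLN} on a quotient of $M$, and for this we need to know that the momentum mapping is proper.

\begin{lem}
\label{lem:proper}
In the bounded case, if $k=3n$, then $\mu:M\to L(\fraka,\su)$ is proper.
\end{lem}
\pf Choose functions $x_1,\dots,x_{3n}$, vanishing at $p$, whose gradients are an orthonormal basis of $\call$. By (\ref{eq:split}), the map $x=(x_1,\dots,x_{3n})$ differs
from $\mu$ by an affine isomorphism. Since $\sup|X|^2=(X,X)$ on $\calh$, the map $x$ is $1$-Lipschitz. As $t\to\infty$,
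$$\int\Delta|x|^2\,w_t=6n+o(1),\qquad\int|x|^2w_t=6nt+o(t).$$
Let $\psi_t=f_t+|x|^2/4t$. Then
$$\int|\nabla\psi_t|^2w_t\leq\cali(t)-\frac1{2t}\int\Delta|x|^2\,w_t+\frac1{4t^2}\int|x|^2w_t=\cali(t)-\frac{3n}{2t}+o(1/t).$$
Since $\rho=n$, Theorem \ref{thm:volume} shows that the integral on the left is $o(1/t)$. By (B), the variance of $\psi_t$ with respect to $w_t$ tends to $0$.

Suppose that $x$ is bounded on a sequence of points $q_j\to\infty$. Fix a large number $L$ and let $t=r(q_j)^2/L^2$. The balls of radius $\sqrt t$ about $p$ and about $q_j$
both have $w_t$-measure at least $c(L)>0$, by (B) and volume comparison. On the first ball, $\psi_t+\log V(\sqrt t)\geq-C$. On the second, $|x|\leq2\sqrt t$ for large $j$, and so
$$\psi_t+\log V(\sqrt t)\leq C-(L-1)^2/5 .$$
Here $C$ is independent of $L$. For large $L$ this keeps the variance of $\psi_t$ away from $0$, a contradiction. \qed

\begin{thm}
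\label{thm:toric}
In both the bounded and the slow case, if $k=3n$, then $\fraka$ is an $n$-dimensional isotropic algebra of tri-Hamiltonian vector fields.
\end{thm}
\pf By Corollary \ref{cor:count}, $\dim\fraka=n$ and $\calh=\quat\fraka$. By Proposition \ref{pro:dim}, there is a point at which a basis $K_1,\dots,K_n$ of $\fraka$ is a basis
of the tangent space over $\quat$. We divide the proof of isotropy into two steps.

\medskip
(1). {\em The bounded case.} Let $\fraka_0$ be the common kernel of the constant forms $\omega_i|_\fraka$, and suppose that it has codimension $q>0$. Take the basis so that
$K_1,\dots,K_{n-q}$ span $\fraka_0$. Write $\mu=(\mu',\mu'')\in\reals^{3(n-q)}\times\reals^{3q}$ accordingly.

The flow of any $K\in\fraka$ preserves $\mu'$ and translates $\mu''$ by a constant vector. These vectors fill a $q$-dimensional subspace $W\subset\reals^{3q}$. So the time one flows of
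$K_{n-q+1},\dots,K_n$ generate a group $\Gamma\cong{\mathbb Z}^q$, which translates $\mu''$ by a lattice in $W$. This group acts freely and properly discontinuously. Let $y$ be the
projection of $\mu''$ to $\reals^{3q}/W\cong\reals^{2q}$. By Lemma \ref{lem:proper}, the map
$$\pi=(\mu',y):M/\Gamma\longrightarrow\reals^{3(n-q)}\times\reals^{2q}$$
is proper.

The $2n$ forms $\partial\mu_1^a$, $\partial_J\mu_1^a$ descend to $M/\Gamma$. Call them $e_1,\dots,e_{2n}$. They are closed, because $\partial\partial_J\mu_1^a=0$ by Proposition \ref{pro:psh}.
Since $\nabla\mu_i^a=I_iK_a$, each of the forms $\partial\mu_i^a$, $\partial_J\mu_i^a$ is a linear combination, with constant coefficients, of $\partial\mu_1^a$ and $\partial_J\mu_1^a$. Put
$$\sigma_a=\partial\mu_1^a\wedge\partial_J\mu_1^a,\qquad\calv=\sigma_1\wedge\dots\wedge\sigma_n .$$

We claim that the image of the measure $\calv$ under $\pi$ is a constant multiple of Lebesgue measure. For a compactly supported function $\phi$ on the target, we have
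$$\partial(\phi\circ\pi)=\sum_j(D_j\phi\circ\pi)\,e_j,\qquad\partial_J(\phi\circ\pi)=\sum_j(D_j'\phi\circ\pi)\,e_j,$$
where $D_j,D_j'$ are constant complex vector fields. Multiply by the product of all the $e$'s except $e_j$, and apply Stokes' formula. It follows that the image measure is annihilated
by $D_j$ and $D_j'$. These fields span all directions. Indeed, if they annihilate a complex linear function $\phi$, then $\phi\circ\pi$ is constant, and so $\phi=0$ by
(\ref{eq:split}). This proves the claim.

Now let $\chi\geq0$ be a smooth compactly supported function on $\reals^{3(n-q)}$, and set
$$T=\chi(\mu')\,\sigma_1\wedge\dots\wedge\sigma_{n-q},\qquad\sigma=\sigma_{n-q+1}+\dots+\sigma_n,\qquad\tau=|y| .$$
The form $T$ is closed, since $\partial\chi(\mu')$ and $\partial_J\chi(\mu')$ are combinations of the $1$-forms which already occur in it. We have $\partial\tau\wedge\partial_J\tau\leq C\sigma$,
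and the claim gives
$$\int_{\{\tau\leq R\}}\sigma^q\wedge T=q!\int_{\{\tau\leq R\}}\chi(\mu')\,\calv\leq CR^{2q}.$$
Apply Lemma \ref{lem:strict} to the functions $\mu_1^a$. The resulting function $u$ is $\Gamma$-invariant. Also $[\nabla^2u]>0$, because a parallel quaternionic subbundle orthogonal to all the
$I_1K_a$ is zero. By Lemma \ref{lem:CLN}, $T=0$ for every $\chi$. This is false at a point where the $K_a$ are independent over $\quat$. Hence $q=0$.

\medskip
(2). {\em The slow case.} We reduce it to the bounded case. Let $K\in\fraka$ have momentum mapping $\mu_1,\mu_2,\mu_3$, and let $g'$, $\omega_i'$ be the Taub-NUT deformation of order one defined by $K$.
It is complete, and by (\ref{eq:gs})
$$g'=g+\sum_id\mu_i^2-\frac{(K^\flat)^2}{1+|K|^2},\qquad g\leq(1+|K|^2)\,g' .$$
For $K'\in\fraka$ the functions $d\mu_i(K')=\omega_i(K,K')$ are constant. Using this and (\ref{eq:TN}), we see that:
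\begin{itemize}
\item[(i)] $\fraka$ is still an abelian algebra of tri-Hamiltonian fields for $g'$;
\item[(ii)] $g'(K,K)\leq1$, and $g'(K',K')\leq g(K',K')+C$;
\item[(iii)] the quaternionic span of $\fraka$ at each point is unchanged;
\item[(iv)] if $\fraka$ is isotropic for $g'$, then it is isotropic for $g$.
\end{itemize}
For (iv), note that $\iota_K\omega_i'=\iota_K\omega_i$. So isotropy for $g'$ forces $d\mu_i$ to vanish on $\fraka$, and then $\omega_i'=\omega_i$ on $\fraka$.

Perform this operation successively for $K_1,\dots,K_n$. We obtain a complete hyperk\"ahler metric $\hat g$, with complex structures $\hat I_i$, for which all the fields in $\fraka$ are bounded.
Moreover $g\leq C_\eps(1+r)^\eps\hat g$ for every $\eps>0$, where $r$ is the distance for $g$.

We check that $\hat g$ has no parallel vector field. Suppose that $X$ is one. For $K\in\fraka$, the bracket $[X,K]$ is a Killing field of $\hat g$ whose mean square tends to $0$ by (A). So $X$
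commutes with $\fraka$. It preserves the K\"ahler forms of $\hat g$, and hence their contractions with $K_n$. By (\ref{eq:TN}) it then preserves the K\"ahler forms of the preceding metric,
and by induction those of $g$. Thus $X$ is a slow Killing field of $g$. By (\ref{eq:split}) it is the sum of an element of $\fraka$ and a gradient. This gradient is a Killing field, hence parallel, hence zero. So
$X\in\fraka$, and for the same reason $\hat I_1X\in\fraka$. By (iii), the $K_a$ are independent over $\quat$ at some point, also for $\hat g$. Therefore $X=0$.

Consequently $\hat g$ satisfies our standing assumption, and the components of its momentum mapping are $3n$ independent harmonic functions of linear growth. By Step (1), $\fraka$ is isotropic for $\hat g$.
By (iv), it is isotropic for $g$. \qed

With Theorem \ref{thm:undo}, this completes the proof of the Main Theorem.

A hyperk\"ahler $4n$-manifold with an $n$-dimensional isotropic algebra of tri-Hamiltonian vector fields is called {\em toric}. Where the fields are independent, its metric has the
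generalized Gibbons-Hawking form
$$g=\sum_{a,b}\Big(\Phi_{ab}\sum_id\mu_i^a\,d\mu_i^b+(\Phi^{-1})_{ab}\,\theta_a\theta_b\Big),$$
where the $\theta_a$ are connection forms and $\Phi=G^{-1}$ is a polyharmonic function of $\mu$; see \cite{LR} \cite{PP} \cite{Bielawski}. If $M$ also has finite topological type and no flat factor, then by
\cite[Theorem 1]{Bielawski} it is a hyperk\"ahler quotient of a flat quaternionic vector space by an abelian group.

Finally, we translate the slow case into a statement about tangent cones. We use the following result of Huang and Huang \cite[Theorem 1.10]{HH}, for a complete manifold of nonnegative Ricci curvature.
Given $\eta>0$ and a small enough $\eps>0$, there is $\delta>0$ with the following property. Suppose that, for all large $R$, the ball $B_R$ is $\delta R$-close in the Gromov-Hausdorff sense to a ball in a product $\reals^l\times Y$, where $l\geq1$,
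and is not $\eta R$-close to a ball in any product $\reals^{l+1}\times Y'$. Then the harmonic functions of growth $O(r^{1+\eps})$, modulo constants, form a space of dimension $l$.

\begin{thm}
\label{thm:cone}
Let $M$ be a complete hyperk\"ahler manifold of dimension $4n$ without nonzero parallel vector fields. Suppose that every tangent cone at infinity splits off $\reals^l$, where $l\geq1$, and that none splits off $\reals^{l+1}$.
\begin{enumerate}
\item $l\leq3n$ and $\nu\leq4n-l/3$.
\item If $\nu>4n-2$, then $l=3$ and $M$ carries a nonzero tri-Hamiltonian Killing field.
\item If $l=3n$, then $M$ is toric.
\end{enumerate}
\end{thm}
\pf The first hypothesis of the quoted result holds for every $\delta$. If the second failed for every $\eta$, the unit ball of some tangent cone at infinity would be a ball in a product $\reals^{l+1}\times Y'$.
A blow-up of this cone at its base point is again a tangent cone of $M$ at infinity, and it would split off $\reals^{l+1}$. So the result applies for all small $\eps$. The spaces it describes are nested and have the same dimension,
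so they coincide. Thus $k=l$ in the slow case. The theorem now follows from Corollary \ref{cor:count} and Theorem \ref{thm:toric}. \qed

\noindent{\bf Remark.}\ \ The end of the proof of Theorem \ref{thm:exact} shows that the Problem of the Introduction has a positive answer, for harmonic functions of linear growth, whenever
$(I_iX,X')=0$ for all $X,X'\in\call^\perp$. The flat manifolds $\reals^2\times T^2$ and $\reals\times T^3$ violate this condition, but they have parallel vector fields. We do not know whether it can
fail on a manifold without parallel vector fields. A simple test would be to decide whether such a manifold of dimension eight can have $k=5$.

\begin{thebibliography}{99}

\bibitem{AV}
S.~Alesker and M.~Verbitsky, Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry,
{\em J. Geom. Anal.} {\bf 16} (2006), 375--399.

\bibitem{BGL}
D.~Bakry, I.~Gentil and M.~Ledoux, Analysis and geometry of Markov diffusion operators, Springer, 2014.

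\bibitem{Bielawski}
R.~Bielawski, Complete hyperk\"ahler $4n$-manifolds with a local tri-Hamiltonian $\reals^n$-action,
{\em Math. Ann.} {\bf 314} (1999), 505--528.

\bibitem{CCM}
J.~Cheeger, T.~H. Colding and W.~P. Minicozzi, Linear growth harmonic functions on complete manifolds with nonnegative Ricci curvature,
{\em Geom. Funct. Anal.} {\bf 5} (1995), 948--954.

\bibitem{ChenZhu}
B.-L. Chen and X.-P. Zhu, Volume growth and curvature decay of complete positively curved K\"ahler manifolds,
{\em Pure Appl. Math. Q.} {\bf 1} (2005), 68--108.

\bibitem{DS}
A.~Dancer and A.~Swann, Hypertoric manifolds and hyperK\"ahler moment maps, arXiv:1607.04078.

\bibitem{DinewSroka}
S.~Dinew and M.~Sroka, On the Alesker-Verbitsky conjecture on hyperK\"ahler manifolds,
{\em Geom. Funct. Anal.} {\bf 33} (2023), 875--911.

\bibitem{Hamilton}
R.~S. Hamilton, Four-manifolds with positive curvature operator,
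{\em J. Diff. Geom.} {\bf 24} (1986), 153--179.

\bibitem{Hitchin}
N.~J. Hitchin, $L^2$-cohomology of hyperk\"ahler quotients,
{\em Commun. Math. Phys.} {\bf 211} (2000), 153--165.

\bibitem{HKLR}
N.~J. Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v{c}ek, Hyperk\"ahler metrics and supersymmetry,
{\em Commun. Math. Phys.} {\bf 108} (1987), 535--589.

\bibitem{HH}
H.~Huang and X.-T. Huang, Almost splitting maps, transformation theorems and smooth fibration theorems, arXiv:2207.10029.

\bibitem{Kronheimer}
P.~B. Kronheimer, A hyper-K\"ahlerian structure on coadjoint orbits of a semisimple complex group,
{\em J. London Math. Soc.} {\bf 42} (1990), 193--208.

\bibitem{Li95}
P.~Li, Harmonic functions of linear growth on K\"ahler manifolds with nonnegative Ricci curvature,
{\em Math. Res. Lett.} {\bf 2} (1995), 79--94.

\bibitem{LiBook}
P.~Li, Geometric analysis, Cambridge University Press, 2012.

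\bibitem{LiYau}
P.~Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator,
{\em Acta Math.} {\bf 156} (1986), 153--201.

\bibitem{YangLi}
Y.~Li, A new complete Calabi-Yau metric on $\complex^3$,
{\em Invent. Math.} {\bf 217} (2019), 1--34.

\bibitem{LinZhang}
F.~Lin and Q.~S. Zhang, On ancient solutions of the heat equation,
{\em Comm. Pure Appl. Math.} {\bf 72} (2019), 2006--2028.

\bibitem{LR}
U.~Lindstr\"om and M.~Ro\v{c}ek, Scalar tensor duality and $N=1,2$ nonlinear $\sigma$-models,
{\em Nucl. Phys. B} {\bf 222} (1983), 285--308.

\bibitem{Liu}
G.~Liu, Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds,
{\em Duke Math. J.} {\bf 165} (2016), 2899--2919.

\bibitem{Minerbe}
V.~Minerbe, Rigidity for multi-Taub-NUT metrics,
{\em J. Reine Angew. Math.} {\bf 656} (2011), 47--58.

\bibitem{Ni}
L.~Ni, The entropy formula for linear heat equation, and Addenda,
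{\em J. Geom. Anal.} {\bf 14} (2004), 87--100 and 369--374.

\bibitem{NiTam}
L.~Ni and L.-F. Tam, Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature,
{\em J. Diff. Geom.} {\bf 64} (2003), 457--524.

\bibitem{PP}
H.~Pedersen and Y.~S. Poon, Hyper-K\"ahler metrics and a generalization of the Bogomolny equations,
{\em Commun. Math. Phys.} {\bf 117} (1988), 569--580.

\bibitem{Swann}
A.~Swann, Twists versus modifications, arXiv:1512.06343.

\bibitem{Sz}
G.~Sz\'ekelyhidi, Degenerations of $\complex^n$ and Calabi-Yau metrics,
{\em Duke Math. J.} {\bf 168} (2019), 2651--2700.

\bibitem{Xu}
P.~Xu, Hyper-Lie Poisson structures,
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 30} (1997), 279--302.

\end{thebibliography}
\end{document}
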